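\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A direct construction of the resolvent]{Elliptic operators with unbounded diffusion, drift and potential: a direct construction of the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Boutiah, Gregorio, Rhandi and Tacelli: if $\alpha>2$, $\beta>\alpha-2$, $b\in\R$ and $c>0$, then $A=(1+|x|^\alpha)\Delta+b|x|^{\alpha-2}x\cdot\nabla-c|x|^\beta$ generates a strongly continuous analytic semigroup in $L^p(\R^N)$, $1<p<\infty$, and its maximal domain is a weighted Sobolev space. The resolvent is assembled from resolvents of the Laplacian on thin spherical shells. The argument removes the restriction $N>2$ and gives the angle of analyticity $\pi/2$. We also recover the consistency, positivity, irreducibility, compactness and ultracontractivity of the semigroup, and the description of the spectrum.
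\end{abstract}

\maketitle

\section{Introduction}
When the diffusion coefficient of an elliptic operator grows faster than $|x|^2$, generation in $L^p(\R^N)$ may depend on both $N$ and $p$. For $(1+|x|^\alpha)\Delta$ with $\alpha>2$, Metafune and Spina \cite{MS} showed that it holds for $N\ge3$ and $p>N/(N-2)$, and fails otherwise. A drift $b|x|^{\alpha-2}x\cdot\nabla$ was added in \cite{MST}. Canale, Rhandi and Tacelli \cite{CRT} found that, for $N>2$, a potential $-|x|^\beta$ with $\beta>\alpha-2$ removes the restriction on $p$. Boutiah, Gregorio, Rhandi and Tacelli \cite{BGRT} then treated drift and potential together. For $\alpha\le2$ we refer to \cite{FL,LR,BCGT}. General results on operators with a dominating potential are given in \cite{CV,MPPS} and, for systems, in \cite{ALMR}.

This note concerns the operator of \cite{BGRT},
\begin{equation}\label{eq:A}
Au=q\Delta u+b|x|^{\alpha-2}x\cdot\nabla u-Vu,\qquad q(x)=1+|x|^\alpha,\quad V(x)=c|x|^\beta,
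\end{equation}
under the standing assumptions
\begin{equation}\label{eq:H}
N\ge1,\qquad \alpha>2,\qquad \beta>\alpha-2,\qquad b\in\R,\qquad c>0 .
\end{equation}
For $1<p<\infty$ we write $A_p$ for $A$ acting on
\[
D_{p,max}(A)=\{u\in L^p(\R^N)\cap W^{2,p}_{loc}(\R^N):\ Au\in L^p(\R^N)\}.
\]
The main result of \cite{BGRT} states that, if $N>2$, this domain equals
\[
D_p(A)=\{u\in W^{2,p}(\R^N):\ Vu,\ (1+|x|^{\alpha-1})\nabla u,\ (1+|x|^\alpha)D^2u\in L^p(\R^N)\},
\]
and $A_p$ generates a strongly continuous analytic semigroup which is positive, consistent, irreducible, immediately compact and ultracontractive. We prove all of this in every dimension, and with angle of analyticity $\pi/2$.

The proof in \cite{BGRT} transforms $A$ into a Schr\"odinger operator with a reverse H\"older potential. It uses Shen's Green function bounds \cite{Shen}, an integral estimate from \cite{CRT}, the maximal inequality of \cite{AB} and the covering lemma of \cite{CF}. Sectoriality requires a further argument, by $L^p$-dissipativity on balls and a passage to the limit. Here the only estimate imported for generation and for the domain is the one for the resolvent of the Laplacian.

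The idea is to compare two lengths. The coefficients $q$ and $1+V$ change by a small percentage over distances $\delta(1+|x|)$ with $\delta$ small. The resolvent of $q\Delta-V$, frozen at $x$, acts on the length $(q(x)/(|\lambda|+V(x)))^{1/2}$. Since $\beta>\alpha-2$, the second length is negligible compared with the first, uniformly in $x$, once $|\lambda|$ is large. We therefore cut $\R^N$ into thin shells, solve a constant coefficient equation for each shell, and add up the truncated solutions. The error, which contains the whole drift, has small norm. One Neumann series then gives solvability, sectoriality and all the weighted estimates together. Uniqueness follows from the same construction for the formal adjoint.

The ingredients are classical. Approximate resolvents glued from frozen operators go back at least to Agranovich and Vishik \cite{AV}. For unbounded coefficients they are familiar from the separation theory of Otelbaev \cite{Ot} and Boimatov \cite{Bo}. Closest to our setting are \cite{CF,FL} and the recent fourth order results \cite{GST1,GST2}, where coefficients are frozen on balls of variable radius. In \cite{GST1,GST2}, for instance, freezing yields a priori estimates through a covering lemma and weighted interpolation inequalities, and sectoriality, existence and the maximal domain are then treated one at a time. Uniqueness by duality is also standard, see e.g.\ \cite[Section 2]{ALMR}. Our contribution is the observation that for \eqref{eq:A} one approximate resolvent on shells makes those separate steps unnecessary.

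Section \ref{sec:frozen} treats the equation with frozen coefficients, and Section \ref{sec:resolvent} constructs the resolvent. In Section \ref{sec:generation} we deduce the main theorem and the properties of the semigroup.

\medskip
\noindent{\bf Notation.}
Functions are complex valued and function spaces are over $\R^N$, unless stated otherwise. We write $\|\cdot\|_p$ for the norm of $L^p$, $p'$ for the conjugate exponent, $\chi_S$ for the indicator of a set $S$, and
\[
\rho(x)=(1+|x|^2)^{1/2},\qquad \Sigma_\theta=\{\lambda\in\C\setminus\{0\}:\ |\arg\lambda|\le\theta\}.
\]
Throughout, $1<p<\infty$ and $\pi/2<\theta<\pi$. Constants $C$ depend only on $N,p,\theta,\alpha,\beta,b,c$. In particular they never depend on the parameters $\eps,\delta,\lambda,j$ used below. Since $q/\rho$ is comparable to $1+|x|^{\alpha-1}$, the space $D_p(A)$ consists of the $u\in W^{2,p}_{loc}$ with finite norm
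\begin{equation}\label{eq:norm}
\|u\|_{D_p}=\|(1+V)u\|_p+\|q\rho^{-1}\nabla u\|_p+\|qD^2u\|_p ,
\end{equation}
and it embeds continuously in $W^{2,p}$.

\section{Solvability for frozen coefficients}\label{sec:frozen}
If $\lambda\in\Sigma_\theta$ and $a\ge0$, then
\begin{equation}\label{eq:sector}
\lambda+a\in\Sigma_\theta\qquad\text{and}\qquad|\lambda+a|\ge\cos(\theta/2)\,(|\lambda|+a).
\end{equation}
The inequality follows by projecting onto the direction $e^{i(\arg\lambda)/2}$.

We recall the resolvent estimate for the Laplacian. For $\mu\in\Sigma_\theta$ the operator $\mu-\Delta:W^{2,p}\to L^p$ is bijective. Its inverse is the Fourier multiplier $(\mu+|\xi|^2)^{-1}$, which does not depend on $p$, and
\begin{equation}\label{eq:laplace}
|\mu|\,\|v\|_p+|\mu|^{1/2}\|\nabla v\|_p+\|D^2v\|_p\le C\|\mu v-\Delta v\|_p,\qquad v\in W^{2,p}.
\end{equation}
This is a standard consequence of \eqref{eq:sector} and Mikhlin's multiplier theorem \cite[Chapter IV, Section 3]{Stein}.

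For $\lambda\in\Sigma_\theta$ and $u\in W^{2,p}_{loc}$ we define the functions
\[
w=|\lambda|+V,\qquad [u]_\lambda=w|u|+(qw)^{1/2}|\nabla u|+q|D^2u| .
\]
These weights are the ones that \eqref{eq:laplace} produces.

\begin{lemma}\label{lem:frozen}
Let $y\in\R^N$, $\lambda\in\Sigma_\theta$ and $g\in L^p$. The equation $(\lambda+V(y))v-q(y)\Delta v=g$ has a unique solution $v\in W^{2,p}$, and
\[
w(y)\|v\|_p+(q(y)w(y))^{1/2}\|\nabla v\|_p+q(y)\|D^2v\|_p\le C\|g\|_p .
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:laplace} with $\mu=(\lambda+V(y))/q(y)$, multiply by $q(y)$ and use \eqref{eq:sector}.
\end{proof}

The next lemma is the comparison of lengths described in the introduction.

\begin{lemma}\label{lem:coeff}
Assume \eqref{eq:H}. For every $\eps\in(0,1)$ there are $\delta\in(0,1]$ and $r\ge1$ such that
\begin{equation}\label{eq:slow}
|q(x)-q(y)|\le\eps q(y),\qquad |V(x)-V(y)|\le\eps(1+V(y))
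\end{equation}
whenever $|\log\rho(x)-\log\rho(y)|\le2\delta$, and
\begin{equation}\label{eq:dominant}
\frac{q}{(\delta\rho)^2}\le\eps^2(r+V)\qquad\text{in }\R^N.
\end{equation}
\end{lemma}
\begin{proof}
Regard $\log q$ and $\log(1+V)$ as continuous functions of $\tau=\log\rho\in[0,\infty)$. They differ from $\alpha\tau$ and $\beta\tau$, respectively, by functions with a finite limit at infinity. Hence they are uniformly continuous, which gives $\delta$. Since $\beta>\alpha-2$, we have $q/(\rho^2V)\to0$ as $|x|\to\infty$. So \eqref{eq:dominant} holds outside some ball for every $r\ge1$, and it holds inside that ball if $r$ is large.
\end{proof}

If $|\lambda|\ge r$, then \eqref{eq:dominant} gives $q^{1/2}/(\delta\rho)\le\eps w^{1/2}$. Therefore
\begin{equation}\label{eq:lower}
\frac{q}{\delta\rho}|\nabla u|+\frac{q}{(\delta\rho)^2}|u|\le\eps[u]_\lambda
\qquad\text{and}\qquad
\|u\|_{D_p}\le3\,\|[u]_\lambda\|_p .
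\end{equation}

\section{Solvability of the resolvent equation in $L^p(\R^N)$}\label{sec:resolvent}
Since $\alpha>2$, we have $q\in C^2$ and $|x|^{\alpha-2}x\in C^1$. The formal adjoint of $A$ is
\begin{align*}
A^\sharp u&=\Delta(qu)-\dv(b|x|^{\alpha-2}x\,u)-Vu\\
&=q\Delta u+(2\alpha-b)|x|^{\alpha-2}x\cdot\nabla u+(\alpha-b)(N+\alpha-2)|x|^{\alpha-2}u-Vu .
\end{align*}
From now on $B$ is either of the operators $A$, $A^\sharp$, and $B^\sharp$ is the other one. We define $D_{p,max}(B)$ and $B_p$ as for $A$. In both cases
\begin{equation}\label{eq:B}
B=q\Delta+F\cdot\nabla+G-V,\qquad |F|\le Cq\rho^{-1},\quad |G|\le Cq\rho^{-2}.
\end{equation}

We now define the approximate resolvent. Let $\eps\in(0,1)$, take $\delta$ and $r$ from Lemma \ref{lem:coeff}, and let $\lambda\in\Sigma_\theta$ with $|\lambda|\ge r$. For $j=0,1,2,\dots$ consider the shells
\[
S_j=\{j\delta\le\log\rho<(j+1)\delta\},\qquad U_j=\{(j-1)\delta<\log\rho<(j+2)\delta\}.
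\]
The $S_j$ partition $\R^N$, and each point lies in at most three of the $U_j$. Fix once and for all $\eta\in C_c^\infty((-1,2))$ with $0\le\eta\le1$ and $\eta=1$ on $[0,1]$, and put $\eta_j=\eta(\delta^{-1}\log\rho-j)$. Then $\eta_j\in C_c^\infty(U_j)$, $\eta_j=1$ on $S_j$, and
\begin{equation}\label{eq:cutoff}
|\nabla\eta_j|\le\frac{C}{\delta\rho},\qquad |D^2\eta_j|\le\frac{C}{(\delta\rho)^2}.
\end{equation}
Let $q_j$ and $V_j$ be the values of $q$ and $V$ where $\log\rho=j\delta$. Given $f\in L^p$, let $v_j\in W^{2,p}$ solve
\begin{equation}\label{eq:vj}
(\lambda+V_j)v_j-q_j\Delta v_j=\chi_{S_j}f\qquad\text{in }\R^N,
\end{equation}
and set
\[
Pf=\sum_{j\ge0}\eta_jv_j,\qquad Ef=f-(\lambda-B)Pf .
\]
The sum is locally finite, so $Pf\in W^{2,p}_{loc}$. The maps $P$ and $E$ are linear and do not depend on $p$.

\begin{lemma}\label{lem:main}
Assume \eqref{eq:H}. There is a constant $M_p$, independent of $\eps$, of $B$ and of $\lambda\in\Sigma_\theta$ with $|\lambda|\ge r$, such that
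\[
\|[Pf]_\lambda\|_p\le M_p\|f\|_p,\qquad \|Ef\|_p\le M_p\,\eps\|f\|_p,\qquad f\in L^p.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:slow} we have $q\le2q_j$ and $w\le2(|\lambda|+V_j)$ on $U_j$. Lemma \ref{lem:frozen} therefore gives $\|[v_j]_\lambda\|_{L^p(U_j)}\le C\|f\|_{L^p(S_j)}$. Thus the function $h=\sum_j\chi_{U_j}[v_j]_\lambda$ satisfies
\[
\|h\|_p^p\le3^{p-1}\sum_j\|[v_j]_\lambda\|^p_{L^p(U_j)}\le C\sum_j\|f\|^p_{L^p(S_j)}=C\|f\|_p^p .
\]
It suffices to prove the pointwise bounds $[Pf]_\lambda\le Ch$ and $|Ef|\le C\eps h$.

By Leibniz' rule and \eqref{eq:cutoff}, on $U_j$ we have
\[
[\eta_jv_j]_\lambda\le[v_j]_\lambda+C\Big(\frac{(qw)^{1/2}}{\delta\rho}|v_j|+\frac{q}{\delta\rho}|\nabla v_j|+\frac{q}{(\delta\rho)^2}|v_j|\Big)\le C[v_j]_\lambda ,
\]
where the last step uses $q^{1/2}/(\delta\rho)\le w^{1/2}$. Summing over $j$ gives the first bound.

For the second, multiply \eqref{eq:vj} by $\eta_j$ and use $\eta_j\chi_{S_j}=\chi_{S_j}$. This gives
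\begin{align*}
\chi_{S_j}f-(\lambda-B)(\eta_jv_j)={}&\eta_j\big((q-q_j)\Delta v_j-(V-V_j)v_j\big)\\
&+(2q\nabla\eta_j+\eta_jF)\cdot\nabla v_j+(q\Delta\eta_j+F\cdot\nabla\eta_j+G\eta_j)v_j .
\end{align*}
The right-hand side vanishes outside $U_j$. On $U_j$ we have $|q-q_j|\le\eps q$ and $|V-V_j|\le\eps w$ by \eqref{eq:slow}, so the first line has modulus at most $C\eps[v_j]_\lambda$. By \eqref{eq:B}, \eqref{eq:cutoff}, $\delta\le1$ and \eqref{eq:lower}, the second line has modulus at most
\[
C\Big(\frac{q}{\delta\rho}|\nabla v_j|+\frac{q}{(\delta\rho)^2}|v_j|\Big)\le C\eps[v_j]_\lambda .
\]
Summing over $j$ gives $|Ef|\le C\eps h$.
\end{proof}

For uniqueness we need to integrate by parts.

\begin{lemma}\label{lem:density}
Assume \eqref{eq:H}. Then $B:D_p(A)\to L^p$ is bounded, $C_c^\infty$ is dense in $D_p(A)$, and
\begin{equation}\label{eq:dual}
\int_{\R^N}(Bu)\,v\,dx=\int_{\R^N}u\,B^\sharp v\,dx,\qquad u\in D_{p,max}(B),\quad v\in D_{p'}(A).
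\end{equation}
\end{lemma}
\begin{proof}
Boundedness follows from \eqref{eq:B} and the inequality $q\rho^{-2}\le C(1+V)$. Let $\zeta\in C_c^\infty$ equal $1$ for $|x|\le1$ and put $\zeta_n(x)=\zeta(x/n)$. Then $|\nabla\zeta_n|\le C\rho^{-1}$ and $|D^2\zeta_n|\le C\rho^{-2}$ uniformly in $n\ge1$. By the same inequality, for $u\in D_p(A)$,
\[
\|u-\zeta_nu\|_{D_p}\le C\big\|(1+V)|u|+q\rho^{-1}|\nabla u|+q|D^2u|\big\|_{L^p(\{|x|\ge n\})}\longrightarrow0 .
\]
The weights are locally bounded, so mollifying $\zeta_nu$ proves density. Finally, \eqref{eq:dual} holds for $v\in C_c^\infty$ by integration by parts, and both sides are continuous in $v\in D_{p'}(A)$.
\end{proof}

\begin{theorem}\label{thm:resolvent}
Assume \eqref{eq:H}, and let $1<p<\infty$ and $\pi/2<\theta<\pi$. There is $r\ge1$ such that, for $\lambda\in\Sigma_\theta$ with $|\lambda|\ge r$ and $f\in L^p$, the equation $\lambda u-Bu=f$ has exactly one solution $u\in D_{p,max}(B)$. This solution belongs to $D_p(A)$, and
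\begin{equation}\label{eq:estimate}
|\lambda|\,\|u\|_p+\|u\|_{D_p}\le C\|f\|_p .
\end{equation}
\end{theorem}
\begin{proof}
Choose $\eps\in(0,1)$ with $\eps\max\{M_p,M_{p'}\}\le1/2$, and take the corresponding $\delta$ and $r$. Since $(\lambda-B)P=I-E$ and $E$ has norm at most $1/2$ on $L^p$, the function
\begin{equation}\label{eq:neumann}
u=P\sum_{k\ge0}E^kf
\end{equation}
solves the equation, and $\|[u]_\lambda\|_p\le2M_p\|f\|_p$. By \eqref{eq:lower} and $|\lambda|\le w$, we get $u\in D_p(A)$ and \eqref{eq:estimate}.

Suppose now that $u\in D_{p,max}(B)$ and $\lambda u-Bu=0$. Given $g\in L^{p'}$, the first part, applied to $B^\sharp$ and $p'$, provides $v\in D_{p'}(A)$ with $\lambda v-B^\sharp v=g$. By \eqref{eq:dual}, $\int ug\,dx=\int(\lambda u-Bu)v\,dx=0$. Hence $u=0$.
\end{proof}

\section{Description of the domain and generation of analytic semigroups}\label{sec:generation}
The main result follows at once from Theorem \ref{thm:resolvent}. Adjoints are taken with respect to the bilinear pairing $\int uv\,dx$.

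\begin{theorem}\label{thm:generation}
Assume that $N\ge1$, $\alpha>2$, $\beta>\alpha-2$, $b\in\R$, $c>0$ and $1<p<\infty$. Then
\[
D_{p,max}(A)=\{u\in W^{2,p}(\R^N):\ Au\in L^p(\R^N)\}=D_p(A),
\]
the graph norm of $A_p$ is equivalent to \eqref{eq:norm}, and $C_c^\infty(\R^N)$ is a core. The operator $A_p$ generates a strongly continuous analytic semigroup $T_p(\cdot)$ of angle $\pi/2$ in $L^p(\R^N)$. The same statements hold for $A^\sharp_p$, with the same space $D_p(A)$, and $A^\sharp_{p'}$ is the adjoint of $A_p$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:density}, $D_p(A)\subset\{u\in W^{2,p}:Bu\in L^p\}\subset D_{p,max}(B)$. If $u\in D_{p,max}(B)$, Theorem \ref{thm:resolvent} with $\lambda=r$ and $f=ru-Bu$ shows that $u\in D_p(A)$ and $\|u\|_{D_p}\le C\|ru-Bu\|_p$. Together with Lemma \ref{lem:density}, this proves the assertions on the domain, the norm and the core.

Put $\omega=r/\cos(\theta/2)$. By \eqref{eq:sector}, Theorem \ref{thm:resolvent} applies to $\lambda=\mu+\omega$ for every $\mu\in\Sigma_\theta$, and gives
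\[
\|(\mu+\omega-B_p)^{-1}\|\le\frac{C}{|\mu|},\qquad\mu\in\Sigma_\theta .
\]
So $B_p-\omega$ is closed, densely defined and sectorial, and it generates a strongly continuous analytic semigroup of angle $\theta-\pi/2$ \cite[Section II.4.a]{EN}. Hence so does $B_p$, and $\theta<\pi$ is arbitrary.

By \eqref{eq:dual}, the adjoint of $B_p$ extends $B^\sharp_{p'}$. Their resolvent sets have a common point, so the two operators coincide.
\end{proof}

We write $T^\sharp_p(\cdot)$ for the semigroup generated by $A^\sharp_p$, so that $T^\sharp_{p'}(t)$ is the adjoint of $T_p(t)$. The remaining properties follow by standard arguments, which we give in full.

\begin{proposition}\label{prop:positive}
Assume \eqref{eq:H}, and let $1<p,s<\infty$. Then $T_p(t)=T_s(t)$ and $T^\sharp_p(t)=T^\sharp_s(t)$ on $L^p\cap L^s$ for all $t\ge0$. Moreover $T_p(\cdot)$ is positive and irreducible.
\end{proposition}
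\begin{proof}
In the proof of Theorem \ref{thm:resolvent}, choose $\eps$ small enough for $p,p',s,s'$ at once. For $f\in L^p\cap L^s$ the series in \eqref{eq:neumann} then converges in both spaces. Hence $(\lambda-B_p)^{-1}f=(\lambda-B_s)^{-1}f$ for all large $\lambda>0$. Consistency follows from Euler's formula \cite[Corollary III.5.5]{EN},
\begin{equation}\label{eq:euler}
e^{tB_p}f=\lim_{n\to\infty}\big(I-\tfrac tnB_p\big)^{-n}f .
\end{equation}

For positivity we use the strong maximum principle \cite[Theorem 9.6]{GT}. Consider, in a ball, a uniformly elliptic operator with bounded real coefficients and nonpositive zero order coefficient. Then a real supersolution of class $W^{2,N+1}$ that attains a nonpositive minimum at an interior point is constant. (For $N=1$, add a dummy variable.)

Take $s=N+1$, a large $\lambda>0$, and $0\le f\in L^p\cap L^s$ with $f\ne0$. The function $u=(\lambda-A_p)^{-1}f$ is real by uniqueness, and $(A-\lambda)u\le0$. It lies in $W^{2,s}$, so it is continuous and vanishes at infinity. If $u\le0$ at some point, then $u$ attains a nonpositive minimum on $\R^N$. It is then constant on all large balls, hence zero, which contradicts $f\ne0$. So $u>0$ everywhere.

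Any $0\le f\in L^p$ with $f\neq0$ is the limit of an increasing sequence of nonnegative functions in $L^p\cap L^s$. Therefore $(\lambda-A_p)^{-1}f>0$ almost everywhere, and $T_p(\cdot)$ is positive by \eqref{eq:euler}. A closed ideal of $L^p$ that is invariant under $T_p(\cdot)$ is invariant under $(\lambda-A_p)^{-1}$ for large $\lambda$. If it is nonzero, it thus contains a strictly positive function and equals $L^p$.
\end{proof}

The next proof uses the usual Sobolev iteration; compare \cite[Proposition 2.6]{LR}.

\begin{proposition}\label{prop:ultra}
Assume \eqref{eq:H}, and let $1<p\le s<\infty$, $0<\nu<1$ and $t>0$. Then $T_p(t)$ and the resolvent of $A_p$ are compact in $L^p$, and $T_p(t)$ is bounded from $L^p$ into $W^{2,s}$ and into $C_b^{1+\nu}$. The same holds for $T_p^\sharp(t)$ and $A_p^\sharp$. Moreover $T_2(t)$ extends to a bounded operator from $L^1$ to $L^\infty$. In particular the semigroup is ultracontractive.
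\end{proposition}
\begin{proof}
By Theorem \ref{thm:generation}, the resolvent of $B_p$ and the operator $e^{tB_p}$ are bounded from $L^p$ into $D_p(A)$. The embedding $D_p(A)\subset L^p$ is compact, by Rellich's theorem on balls and because $V(x)\to\infty$ as $|x|\to\infty$. This proves compactness.

We have $D_p(A)\subset W^{2,p}\subset L^s$ whenever $0\le1/p-1/s\le1/N$. Split $t$ into finitely many parts and apply this repeatedly, using consistency. It follows that $e^{tB_p}$ is bounded from $L^p$ into $L^s$, and after one more step into $W^{2,s}$, for every $s\in[p,\infty)$. For $s>N/(1-\nu)$, Morrey's theorem gives $W^{2,s}\subset C_b^{1+\nu}$.

In particular $T_2(t/2)$ and $T_2^\sharp(t/2)$ are bounded from $L^2$ to $L^\infty$. By duality $T_2(t/2)$ is bounded from $L^1$ to $L^2$, and the last assertion follows from $T_2(t)=T_2(t/2)^2$.
\end{proof}

We finish with the spectrum. The weight $m$ below is $\phi/q$, where $\phi=q^{b/\alpha}$ is the function used in \cite{BGRT} to remove the drift. The last step of the proof is the classical argument for symmetrizable operators, see \cite{Lax}.

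\begin{proposition}\label{prop:spectrum}
Assume \eqref{eq:H}. The spectrum of $A_p$ does not depend on $p\in(1,\infty)$, and it is a sequence of negative eigenvalues tending to $-\infty$.
\end{proposition}
\begin{proof}
Since the resolvent is compact, $\sigma(B_p)$ consists of eigenvalues of finite algebraic multiplicity and has no finite accumulation point. Let $p<s$. If $B_pu=\lambda u$, then $u=e^{-\lambda}e^{B_p}u\in W^{2,s}$ by Proposition \ref{prop:ultra}, so $B_su=\lambda u$. Thus $\sigma(B_p)\subset\sigma(B_s)$. Conversely, since $s'<p'$,
\[
\sigma(B_s)=\sigma(B^\sharp_{s'})\subset\sigma(B^\sharp_{p'})=\sigma(B_p).
\]
It remains to study $\sigma(A_2)=\sigma(A_2^\sharp)$.

Put $m=q^{b/\alpha-1}$. Then
\[
(A+V)u=m^{-1}\dv(qm\nabla u),\qquad (A^\sharp+V)u=\dv\big(qm\nabla(u/m)\big).
\]
If $b\le\alpha$, take $B=A$ and $\kappa=m$. If $b>\alpha$, take $B=A^\sharp$ and $\kappa=1/m$. In both cases $0<\kappa\le1$, so $\langle u,v\rangle_\kappa=\int u\bar v\kappa\,dx$ is a continuous inner product on $L^2$. Integration by parts shows that
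\[
\langle(B+V)u,u\rangle_\kappa\in(-\infty,0]
\]
for $u\in C_c^\infty$, and by Lemma \ref{lem:density} this extends to $u\in D_2(A)$. Hence $B_2$ is symmetric for this inner product, by polarization. Since $V>0$ almost everywhere, its eigenvalues are real and negative.

Suppose that there are only finitely many of them. The associated spectral projection has finite rank, so its kernel contains some $u$ with $\|u\|_\kappa=1$. On this kernel $R=B_2^{-1}$ has spectral radius zero. By symmetry, $\|R^nu\|_\kappa^2=\langle R^{2n}u,u\rangle_\kappa\le\|R^{2n}u\|_\kappa$ for all $n$. So, for $n=2^k$ and $k\to\infty$,
\[
\|Ru\|_\kappa\le\|R^nu\|_\kappa^{1/n}\le\|R^nu\|_2^{1/n}\longrightarrow0 .
\]
This contradicts the injectivity of $R$. The eigenvalues therefore form an infinite sequence, which must tend to $-\infty$.
\end{proof}

\end{document}
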